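# Perfect sets generate torsion pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondarko proved that a perfect set of objects in a triangulated category with coproducts generates a weight structure. He asked whether such a set generates a t-structure, or more generally a torsion pair. We prove that every countably perfect set generates a torsion pair, with no smallness, shift-closure or enhancement hypothesis. We use the method to extend to arbitrary torsion pairs his criterion for adjacent t-structures and his theorem on Grothendieck hearts.

## 1. Introduction

### Terminology

Throughout, $\mathcal T$ is a triangulated category with small coproducts. For a class $\mathcal P$ of objects, put $\mathcal P^\perp=\{X:\operatorname{Hom}(\mathcal P,X)=0\}$, and define ${}^\perp\mathcal P$ dually. In a triangle $F\to X\xrightarrow{f}Y\to F[1]$, we call $F$ the *fibre* and $F\to X$ the *fibre map* of $f$.

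A *torsion pair* is a pair $(\mathcal U,\mathcal V)$ with $\mathcal V=\mathcal U^\perp$ and $\mathcal U={}^\perp\mathcal V$, such that every $X$ has a *decomposition*
$$U\to X\to V\to U[1],\qquad U\in\mathcal U,\ V\in\mathcal V.$$
Up to a shift of $\mathcal V$, t-structures are the torsion pairs with $\mathcal U[1]\subset\mathcal U$, and weight structures are those with $\mathcal U[-1]\subset\mathcal U$. The pair is *generated by* $\mathcal P$ if $\mathcal V=\mathcal P^\perp$. It is *smashing* if $\mathcal V$ is closed under coproducts. It *has a right adjacent* if $(\mathcal V,\mathcal V^\perp)$ is also a torsion pair.

A morphism $h$ is *$\mathcal P$-null* if $\operatorname{Hom}(P,h)=0$ for all $P\in\mathcal P$. It is *$\mathcal P$-conull* if $\operatorname{Hom}(h,P)=0$ for all $P\in\mathcal P$. The class $\mathcal P$ is *(countably) perfect* if $\mathcal P$-null morphisms are closed under (countable) coproducts. Shifts and unions of such classes have the same property.

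Write $\langle\mathcal P\rangle$ for Bondarko's *strong extension-closure* of $\mathcal P$. It is the smallest class that contains $\mathcal P$ and is closed under coproducts, summands, and homotopy colimits of sequences $0=L_0\to L_1\to\cdots$ whose cones lie in the class. It is closed under extensions, as eventually constant sequences show.

We say that $\mathcal T$ satisfies *Brown representability* if every cohomological functor $\mathcal T^{op}\to\mathrm{Ab}$ taking coproducts to products is representable.

### Previously known results

Bondarko's paper [B1] has three principal theorems. Here is, to my knowledge, the state of the art for each.

**Generation.** A countably perfect set with $\mathcal P[-1]\subset\mathcal P$ generates a torsion pair [B1, Theorems 0.3 and 4.3.1]. This is also the central theorem of [B2]. The shift-stable case goes back to Neeman [N1] and Krause [K2]. Other sets known to generate torsion pairs are:

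- sets of compact objects (Aihara–Iyama [AI, Theorem 4.3]);
- sets with $\mathcal P[1]\subset\mathcal P$ in a well generated category (Neeman [N2]);
- arbitrary sets, when $\mathcal T$ has a model admitting a small object argument (see [SS1]).

The introduction of [B2] records as open whether perfect sets generate t-structures, and whether they generate torsion pairs. See also [B1, Remark 4.3.2], which reports a gap in an earlier argument of Souto Salorio for t-structures.

**Adjacency.** Under Brown representability, a weight structure has a right adjacent if and only if it is smashing [B1, Theorem 0.1], [B3]. Under the same hypothesis, compactly generated t-structures have right adjacents [B1], [B2]. So do t-structures with definable coaisle in a compactly generated category [SS2].

Without shift-closure, the known results use a model. In a compactly generated *algebraic* category, compactly generated torsion pairs have right adjacents (Šťovíček–Pospíšil [SP, Theorem 3.11]). In the same setting, extension-closed definable classes are left halves of torsion pairs (a case of the main theorem of Laking–Vitória [LV]).

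**Hearts.** The heart of a compactly generated t-structure is a Grothendieck category. This was proved under extra hypotheses in [B1, Theorem 0.2], and in general in [B2]. Saorín and Šťovíček proved that it is moreover locally finitely presented [SS2, Theorem 8.31].

### New results

**Theorem A.** *Let $\mathcal P$ be a countably perfect class in $\mathcal T$. Suppose that either*

*(a) $\mathcal P$ is a set, or*

*(b) $\mathcal P$ is precovering and closed under extensions.*

*Then $(\langle\mathcal P\rangle,\mathcal P^\perp)$ is a torsion pair. If $\mathcal P[1]\subset\mathcal P$, it is a t-structure, and its aisle is the closure of $\mathcal P$ under coproducts and extensions.*

Case (a) answers both of Bondarko's questions.

For a torsion pair $(\mathcal U,\mathcal V)$, let $\operatorname{mod}\mathcal U$ be the abelian category of finitely presented functors $\mathcal U^{op}\to\mathrm{Ab}$.

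**Theorem B.** *Suppose $\mathcal T$ satisfies Brown representability. A torsion pair $(\mathcal U,\mathcal V)$ has a right adjacent if and only if it is smashing and $\operatorname{mod}\mathcal U$ has enough injectives. In that case $\mathcal V^\perp$ is equivalent to the category of injectives of $\operatorname{mod}\mathcal U$. For a weight structure, $\operatorname{mod}\mathcal U$ always has enough injectives.*

Thus the criterion of [B1, Theorem 0.1] is the weight structure case of Theorem B.

For a set $\Phi$ of morphisms between compact objects, put
$$Z(\Phi)=\{X:\operatorname{Hom}(\varphi,X)=0\text{ for all }\varphi\in\Phi\}.$$
In a compactly generated category, these are the *definable* classes.

**Theorem C.**

1. *If $\mathcal T$ satisfies Brown representability, every torsion pair generated by a set of compact objects has a right adjacent.*
2. *If $\mathcal T$ is compactly generated and $\mathcal V$ is definable and closed under extensions, then $(\mathcal V,\mathcal V^\perp)$ is a torsion pair.*

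Nakaoka [Na] attached an abelian heart to every torsion pair. For a t-structure it is the usual heart.

**Theorem D.** *The heart of any torsion pair in $\mathcal T$ generated by a set of compact objects is a locally finitely presented Grothendieck category.*

Section 6 shows that the forms of Theorems A and B are forced. Bondarko's finer description of the left class fails for t-structures, and the condition on injectives cannot be dropped.

The proof of Theorem A uses a countable tower, as in [K2] and [B1]. The new idea is to kill at each step every map from $\mathcal P[-1]$ that could ever be killed later. This gives a Mittag-Leffler type condition, which replaces the shift hypothesis.

We use the following standard facts from [N1]. Coproducts of triangles are triangles. Idempotents split in $\mathcal T$, with image the homotopy colimit of the iterated idempotent. Compactly generated categories satisfy Brown representability. Brown representability implies the existence of products.

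## 2. Two lemmas on homotopy colimits

Given $M_0\xrightarrow{h_0}M_1\xrightarrow{h_1}\cdots$, let $D=\coprod M_n$, with inclusions $\iota_n$. Define $\sigma:D\to D$ by $\sigma\iota_n=\iota_{n+1}h_n$, and put $\theta=1-\sigma$. The homotopy colimit $M_\infty$ is defined by a triangle
$$D\xrightarrow{\theta}D\xrightarrow{j}M_\infty\xrightarrow{\partial}D[1].$$
Put $j_n=j\iota_n$. We use the letters $\iota_n,\sigma,\theta$ for every sequence.

For a constant sequence with identity maps, $\theta$ is a split monomorphism. A left inverse $\rho$ is given by $\rho\iota_n=-\sum_{k<n}\iota_k$.

**Lemma 1.** *Let $\mathcal P$ be countably perfect. Assume that for every $n$:*

*(i) $h_n$ is $\mathcal P$-null;*

*(ii) if $Q\in\mathcal P[-1]$ and $x:Q\to M_n$ satisfies $j_nx=0$, then $h_nx=0$.*

*Then $M_\infty\in\mathcal P^\perp$.*

*Proof.* We first show that $\operatorname{Hom}(Q,\theta)$ is injective for $Q\in\mathcal P[-1]$. Let $x:Q\to D$ satisfy $x=\sigma x$.

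The morphism $J=\coprod j_n:D\to\coprod_nM_\infty$ commutes with $\theta$, where the target comes from the constant sequence. Hence $\theta Jx=0$, and so $Jx=0$.

Let $f_n:F_n\to M_n$ be the fibre map of $j_n$. Then $\coprod f_n$ is a fibre map of $J$, so $x=(\coprod f_n)x'$ for some $x'$. By (ii), each $h_nf_n$ is $\mathcal P[-1]$-null. Since $\mathcal P[-1]$ is countably perfect, $\coprod h_nf_n$ is $\mathcal P[-1]$-null. The morphism $\sigma\circ\coprod f_n$ factors through $\coprod h_nf_n$. Therefore
$$x=\sigma x=\sigma\circ\big(\textstyle\coprod f_n\big)\circ x'=0.$$

Now let $z:P\to M_\infty$ with $P\in\mathcal P$. Since $\theta[1]\partial z=0$, the injectivity just proved gives $\partial z=0$. Thus $z=jw=j\sigma w$ for some $w:P\to D$. By (i) and countable perfectness, $\sigma$ is $\mathcal P$-null. Hence $z=0$. ∎

In a bare triangulated category we cannot simply interchange cones and homotopy colimits. Part (1) of the next lemma is a substitute. Part (2) is the familiar countable Eklof lemma.

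**Lemma 2.** *Let $Z_n$ be the fibre of $h_n$, and let $\mathcal P$ be any class.*

1. *If all $Z_n$ lie in $\langle\mathcal P\rangle$, then every $z:X\to M_n$ with $j_nz=0$ factors through an object of $\langle\mathcal P\rangle$.*
2. *If $\operatorname{Hom}(Z_n,Y)=0$ for all $n$, then the fibre $F$ of $j_0$ satisfies $\operatorname{Hom}(F,Y)=0$.*
3. *$\langle\mathcal P\rangle\subset{}^\perp(\mathcal P^\perp)$.*

*Proof.* (1) We have $\iota_nz=\theta y$ for some $y:X\to D$. Projecting this equation successively to $M_0,\dots,M_{n-1}$ shows that the corresponding components of $y$ vanish. So we may discard these terms and assume $n=0$.

Put $M=M_0$ and let $g_k:M\to M_k$ be the composite of the transition maps. Choose triangles
$$L_k\xrightarrow{b_k}M\xrightarrow{g_k}M_k\xrightarrow{d_k}L_k[1],\qquad L_0=0.$$
The octahedral axiom gives $s_k:L_k\to L_{k+1}$ with cone $Z_k$, such that $(s_k,1_M,h_k)$ is a morphism of triangles. Consequently both $E=\coprod L_k$ and $L=\operatorname{hocolim}L_k$ lie in $\langle\mathcal P\rangle$.

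With $C=\coprod_kM$, we obtain a triangle
$$E\xrightarrow{b}C\xrightarrow{g}D\xrightarrow{d}E[1]$$
whose maps commute with $\theta$. Let $\delta:L\to E[1]$ be the last map in the triangle defining $L$.

Since $\theta[1]\delta=0$ and $\theta$ is a split monomorphism on $C$, we have $b[1]\delta=0$. Hence $\delta=du$ for some $u:L\to D$. Next, $d\theta u=\theta[1]\delta=0$, so $\theta u=gt$ for some $t:L\to C$.

As $g_0=1_M$, our equation reads $\theta y=g\iota_0z$. It gives $\theta[1]dy=0$, so $dy=\delta w=duw$ for some $w:X\to L$. Thus $y=uw+ga$ for some $a:X\to C$. Applying $\theta$ gives $g\iota_0z=gtw+g\theta a$. Therefore
$$\iota_0z=tw+\theta a+be\qquad\text{for some }e:X\to E.$$
The codiagonal $\nabla:C\to M$ satisfies $\nabla\iota_0=1$ and $\nabla\theta=0$. So $z=\nabla tw+\nabla be$ factors through $L\oplus E\in\langle\mathcal P\rangle$.

(2) The maps $\operatorname{Hom}(h_n,Y)$ are surjective, and the maps $\operatorname{Hom}(h_n,Y[1])$ are injective. In particular $\varprojlim^1\operatorname{Hom}(M_n,Y)=0$. The Milnor exact sequences now show that $\operatorname{Hom}(j_0,Y)$ is surjective and $\operatorname{Hom}(j_0,Y[1])$ is injective. This means $\operatorname{Hom}(F,Y)=0$.

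(3) Each class ${}^\perp Y$ is closed under coproducts and summands. Suppose $0=L_0\to L_1\to\cdots$ has cones in ${}^\perp Y$. Applying (2) with $Y[-1]$ in place of $Y$ gives $\operatorname{hocolim}L_n\in{}^\perp Y$. ∎

## 3. Proof of Theorem A

Fix an object $M=M_0$. We construct triangles
$$Z_n\to M_n\xrightarrow{h_n}M_{n+1}\to Z_n[1],\qquad Z_n\in\langle\mathcal P\rangle,$$
so that the hypotheses of Lemma 1 hold.

**Case (a).** Given $M_n$, consider all morphisms
$$x:Q\to M_n,\qquad Q\in\mathcal P\cup\mathcal P[-1],$$
that factor through some object of $\langle\mathcal P\rangle$. These morphisms form a set, even though $\langle\mathcal P\rangle$ is in general a proper class. For each of them choose a factorization $Q\to U_x\to M_n$ with $U_x\in\langle\mathcal P\rangle$. Put $Z_n=\coprod_xU_x$, and let $M_{n+1}$ be a cone of the induced map $Z_n\to M_n$. Then $h_nx=0$ for every such $x$.

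Condition (i) holds because $\mathcal P\subset\langle\mathcal P\rangle$. For (ii), let $Q\in\mathcal P[-1]$ and let $x:Q\to M_n$ satisfy $j_nx=0$. By Lemma 2(1), $x$ factors through $\langle\mathcal P\rangle$. So $h_nx=0$ by construction.

**Case (b).** Let $Z_n\to M_n$ be a $\mathcal P$-precover. Then (i) holds.

The fibre of $h_{n+1}h_n$ is an extension of $Z_{n+1}$ by $Z_n$, so it lies in $\mathcal P$. Its fibre map is therefore killed by $h_n$. This gives $r_n:M_{n+2}\to M_{n+1}$ with $h_n=r_nh_{n+1}h_n$.

Fix $n$. Define $c_k:M_k\to M_{n+1}$ by $c_n=h_n$, and by $c_k=r_n\cdots r_{k-1}h_k$ for $k>n$. Then $c_{k+1}h_k=c_k$ for all $k\ge n$. Hence $h_n$ factors through $j_n$, which proves (ii).

**Conclusion.** In both cases, Lemma 1 and Lemma 2(2) give a triangle
$$F\to M\xrightarrow{j_0}M_\infty\to F[1],\qquad F\in{}^\perp(\mathcal P^\perp),\quad M_\infty\in\mathcal P^\perp.$$
So $({}^\perp(\mathcal P^\perp),\mathcal P^\perp)$ is a torsion pair.

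If $M\in{}^\perp(\mathcal P^\perp)$, then $j_0=0$. By Lemma 2(1), $1_M$ factors through $\langle\mathcal P\rangle$, so $M\in\langle\mathcal P\rangle$. With Lemma 2(3), this gives ${}^\perp(\mathcal P^\perp)=\langle\mathcal P\rangle$.

Finally, suppose $\mathcal P[1]\subset\mathcal P$. The closure of $\mathcal P$ under coproducts and extensions is then closed under $[1]$. Hence it is closed under cones, homotopy colimits and summands, so it equals $\langle\mathcal P\rangle$. ∎

## 4. Adjacent torsion pairs

### Proof of Theorem B

Decompositions show that a morphism is $\mathcal U$-null if and only if it factors through $\mathcal V$. They also give weak kernels in $\mathcal U$. Thus $\operatorname{mod}\mathcal U$ is abelian, exactness in it is pointwise, and representable functors are projective.

Put $\mathbf yX=\operatorname{Hom}(-,X)|_{\mathcal U}$. Choose decompositions
$$U_0\to X\to V_0\to U_0[1],\qquad U_1\to V_0[-1]\to V_1\to U_1[1].\tag{1}$$
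Then $\mathbf yU_1\to\mathbf yU_0\to\mathbf yX\to0$ is exact. So $\mathbf y:\mathcal T\to\operatorname{mod}\mathcal U$ is a homological functor, and it vanishes on $\mathcal V$. For $E\in\operatorname{mod}\mathcal U$ we have
$$\operatorname{Hom}(\mathbf yX,E)=\ker\big(E(U_0)\to E(U_1)\big).\tag{2}$$
If $W\in\mathcal V^\perp$, the triangles (1) identify this kernel for $E=\mathbf yW$ with $\operatorname{Hom}(X,W)$. In particular, $\mathbf y$ is fully faithful on $\mathcal V^\perp$.

Let $G\in\operatorname{mod}\mathcal U$, say $G=\operatorname{coker}\mathbf yf$ with $f:U'\to U$ in $\mathcal U$. Then $G$ embeds in $\mathbf y(\operatorname{cone}f)$. Let $C$ be the fibre of $f$, with decomposition $U''\to C\to V''\to U''[1]$. For any object $W$, the group $\operatorname{Ext}^1(G,\mathbf yW)$ is the homology of
$$\operatorname{Hom}(U,W)\to\operatorname{Hom}(U',W)\to\operatorname{Hom}(U'',W).$$
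This homology vanishes when $\operatorname{Hom}(V'',W)=0$. Hence $\mathbf yW$ is injective for every $W\in\mathcal V^\perp$.

For a weight structure we have $C\in\mathcal U$, so we may take $V''=0$. Then every $\mathbf yW$ is injective, and $\operatorname{mod}\mathcal U$ has enough injectives. This is the last assertion of the theorem.

*Necessity.* Suppose $(\mathcal V,\mathcal V^\perp)$ is a torsion pair. Then $\mathcal V$ is a left orthogonal, so it is closed under coproducts. Each $X$ has a map to some $W\in\mathcal V^\perp$ with fibre in $\mathcal V$, and $\mathbf yX\to\mathbf yW$ is then a monomorphism. Thus every object of $\operatorname{mod}\mathcal U$ embeds in such a $\mathbf yW$. So there are enough injectives. Since idempotents split in $\mathcal V^\perp$, the functor $\mathbf y$ identifies $\mathcal V^\perp$ with the category of all injectives.

*Sufficiency.* Suppose the pair is smashing and $\operatorname{mod}\mathcal U$ has enough injectives. Put $\mathcal W=\mathcal V^\perp$. Given $X$, embed $\mathbf yX$ in an injective $E$.

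The functor $\operatorname{Hom}(\mathbf y(-),E)$ is cohomological and vanishes on $\mathcal V$. It takes coproducts to products by (2). Indeed, coproducts of decompositions are decompositions, and the finitely presented functor $E$ takes coproducts in $\mathcal U$ to products. So it is represented by some $W\in\mathcal W$.

The embedding corresponds to a map $X\to W$ that becomes a monomorphism under $\mathbf y$. Its fibre map $f:F\to X$ is $\mathcal U$-null, so it factors through $\mathcal V$. This has two consequences.

First, every map from $X$ to an object of $\mathcal W$ kills $f$, and so factors through $W$. Thus $\mathcal W$ is preenveloping.

Second, every $\mathcal W$-conull map into $X$ factors through $f$, and so is $\mathcal U$-null. Conversely, a $\mathcal U$-null map factors through $\mathcal V$, and so is $\mathcal W$-conull. The $\mathcal W$-conull maps are therefore exactly the $\mathcal U$-null maps, and these are closed under products. Applying this equality to identity maps gives ${}^\perp\mathcal W=\mathcal V$.

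Hence $\mathcal W$ is perfect, precovering and extension-closed in $\mathcal T^{op}$, which has coproducts. By Theorem A(b) in $\mathcal T^{op}$, the pair $(\mathcal V,\mathcal W)$ is a torsion pair. ∎

### Proof of Theorem C

The use of idempotent families of morphisms between compact objects goes back to Krause [K1].

**Proposition 3.** *Suppose $\mathcal T$ satisfies Brown representability. Let $\Phi$ be a set of morphisms between compact objects, each of which is a composite of two members of $\Phi$. Then $(Z(\Phi),Z(\Phi)^\perp)$ is a torsion pair.*

*Proof.* For each sequence $\alpha=(\cdots\xrightarrow{\varphi_2}C_1\xrightarrow{\varphi_1}C_0)$ of members of $\Phi$, put $F_\alpha=\varinjlim_n\operatorname{Hom}(C_n,-)$. This functor is homological and preserves coproducts. Let $E_\alpha$ represent $\operatorname{Hom}_{\mathbb Z}(F_\alpha(-),\mathbb Q/\mathbb Z)$, and let $\mathcal E$ be the set of all $E_\alpha$.

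A morphism $h:X\to Y$ is $\mathcal E$-conull if and only if $F_\alpha(h)=0$ for all $\alpha$. We claim that this is equivalent to
$$hg\varphi=0\quad\text{for all }(\varphi:C'\to C)\in\Phi\text{ and all }g:C\to X.\tag{3}$$
Clearly (3) implies $F_\alpha(h)=0$. Conversely, suppose $hg\varphi\ne0$. Factor repeatedly in $\Phi$:
$$\varphi=\varphi_1\psi_1,\qquad\psi_1=\varphi_2\psi_2,\qquad\dots$$
Then $hg\varphi_1\cdots\varphi_n\neq0$ for all $n$, so $F_\alpha(h)\neq0$ for $\alpha=(\varphi_n)$. This proves the claim.

Condition (3) is preserved by products of morphisms, so $\mathcal E$ is perfect in $\mathcal T^{op}$. Taking $h=1_X$ gives ${}^\perp\mathcal E=Z(\Phi)$. Now apply Theorem A(a) in $\mathcal T^{op}$. ∎

Theorem C(1) follows by taking for $\Phi$ the identity maps of the compact generators of the pair.

For Theorem C(2), fix a skeleton $\mathcal T^c$ of the compact objects. Let $\Phi$ be the set of all $\mathcal V$-conull morphisms in $\mathcal T^c$. Since $\mathcal V$ is definable, $\mathcal V=Z(\Phi)$. We check the hypothesis of Proposition 3 in three steps.

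**Step 1.** *Each $X$ has a map $u_X:X\to V_X$, with $V_X\in\mathcal V$, such that a morphism from a compact object to $X$ is $\mathcal V$-conull if and only if $u_X$ kills it.*

For each morphism from $\mathcal T^c$ to $X$ that is not $\mathcal V$-conull, choose a map from $X$ to an object of $\mathcal V$ that does not kill it. Take the product of these maps.

**Step 2.** *Every $\mathcal V$-conull $x:C\to X$ with $C\in\mathcal T^c$ factors as $C\to C'\to X$ with the first map in $\Phi$.*

This is a standard reduced product argument. Write $\mathbf hX=\operatorname{Hom}(-,X)|_{\mathcal T^c}$. The factorizations $C\to C_i\to X$ of $x$ through $\mathcal T^c$ form a small filtered category, and $\mathbf hX=\varinjlim\mathbf hC_i$.

Suppose that no $C\to C_i$ lies in $\Phi$. Choose maps $g_i:C_i\to V_i$, with $V_i\in\mathcal V$, that are nonzero on $C$. The objects $G_i=\prod_{a:i\to k}V_k$ lie in $\mathcal V$ and form a diagram, with transition maps given by projections. The maps $(g_ka)_a:C_i\to G_i$ are natural in $i$ and nonzero on $C$. They induce a transformation
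$$\mathbf hX\to G:=\varinjlim\mathbf hG_i$$
that does not kill $x$. The functor $G$ is cohomological and kills $\Phi$.

Let $(-)^*=\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. By [K1, Proposition 2.3], the homological functor $G^*$ on $\mathcal T^c$ extends to a coproduct-preserving homological functor
$$Y\mapsto\varinjlim_{C'\to Y}G^*(C')$$
on $\mathcal T$. Let $K$ represent its dual. Then $\operatorname{Hom}(Y,K)=\operatorname{Hom}(\mathbf hY,G^{**})$ for all $Y$. In particular $\mathbf hK=G^{**}$ kills $\Phi$, so $K\in\mathcal V$. The composite $\mathbf hX\to G\hookrightarrow G^{**}$ gives a map $X\to K$ that does not kill $x$. This is a contradiction.

**Step 3.** *Every $\varphi:C\to C''$ in $\Phi$ is a composite of two members of $\Phi$.*

Let $f:F\to C''$ be the fibre map of $u_{C''}$, and let $f':F'\to F$ be the fibre map of $u_F$. The cone of $ff'$ is an extension of $V_{C''}$ by $V_F$, so it lies in $\mathcal V$. Hence $\varphi=ff'x'$ for some $x'$.

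By Step 1, $f'x'$ is $\mathcal V$-conull. By Step 2, $f'x'=ba$ with $a:C\to C'$ in $\Phi$. By Step 1 again, $fb\in\Phi$. So $\varphi=(fb)a$, as required. ∎

## 5. Proof of Theorem D

Write $\mathcal A*\mathcal B$ for the class of objects $X$ admitting a triangle $A\to X\to B\to A[1]$ with $A\in\mathcal A$ and $B\in\mathcal B$. For a torsion pair $(\mathcal U,\mathcal V)$ put
$$\mathcal N=\mathcal U[1]\cap\mathcal V,\qquad\mathcal T^-=\mathcal U*\mathcal N,\qquad\mathcal T^+=\mathcal N*\mathcal V[1].$$
The *heart* $\mathcal H$ is the quotient of $\mathcal T^+\cap\mathcal T^-$ by the morphisms that factor through $\mathcal N$.

We use two theorems of Nakaoka and Abe–Nakaoka [Na], [AN], applied to the cotorsion pair $(\mathcal U[1],\mathcal V)$:

- The category $\mathcal H$ is abelian.
- The quotient functor extends to a homological functor $H:\mathcal T\to\mathcal H$ that vanishes on $\mathcal U[1]$ and on $\mathcal V$.

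Let the pair be generated by a set $\mathcal S$ of compact objects. By Theorem A, $\mathcal U=\langle\mathcal S\rangle$ lies in the localizing subcategory generated by $\mathcal S$. Passing to this subcategory changes neither $\mathcal N$ nor $\mathcal T^+\cap\mathcal T^-$. So we may assume that $\mathcal T$ is compactly generated. Put
$$\mathcal K=\mathcal V[1]\cap\mathcal V^\perp=(\mathcal U[1]\cup\mathcal V)^\perp.$$

**Step 1.** *$\mathcal H$ has enough injectives, and $H$ identifies $\mathcal K$ with the category of injectives of $\mathcal H$.*

We first recall Nakaoka's reflections. Decompose any $V\in\mathcal V$ with respect to $(\mathcal U[1],\mathcal V[1])$, obtaining a triangle
$$V'\to N\to V\to V'[1],\qquad V'\in\mathcal V.$$
Here $N\in\mathcal N$, because $\mathcal V$ is closed under extensions. It follows that $\mathcal T^+=\mathcal V*\mathcal V[1]$.

Given $X$, take the map $X\to V$ of a decomposition, and let $\varepsilon:X^-\to X$ be the fibre map of $X\to V\to V'[1]$. The octahedral axiom gives $X^-\in\mathcal T^-$. In the triangle
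$$V'\to X^-\xrightarrow{\varepsilon}X\to V'[1],\tag{4}$$
the last map factors through $V$. So $\varepsilon$ is inverted by every homological or cohomological functor that vanishes on $\mathcal V$. If $X\in\mathcal T^+$, then $X^-\in\mathcal V*\mathcal T^+=\mathcal T^+$.

Dually, there is a map $X\to X^+$ with $X^+\in\mathcal T^+$, inverted by every homological or cohomological functor that vanishes on $\mathcal U[1]$.

We claim that for $K\in\mathcal K$ and any $X$, the functor $H$ induces a bijection
$$\operatorname{Hom}(X,K)\cong\operatorname{Hom}_{\mathcal H}(HX,HK).\tag{5}$$
Replacing $X$ by $(X^+)^-$, we may assume $X\in\mathcal T^+\cap\mathcal T^-$. Then every map from $X$ to an object of $\mathcal V$ factors through $\mathcal N$. Since $K^-\in\mathcal T^+\cap\mathcal T^-$, it suffices to show that $\varepsilon$ induces a bijection
$$\operatorname{Hom}_{\mathcal H}(X,K^-)\to\operatorname{Hom}(X,K).$$
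Use the triangle (4) for $K$. The map is well defined because $\operatorname{Hom}(\mathcal N,K)=0$. It is injective because a morphism killed by $\varepsilon$ factors through $V'$, and hence through $\mathcal N$. It is surjective because any composite $X\to K\to V\to V'[1]$ factors through $\mathcal N$, and $\operatorname{Hom}(\mathcal N,V'[1])=0$. This proves (5).

Any monomorphism in $\mathcal H$ has the form $H(f)$ for some $f:A\to B$. The functor $H$ kills the fibre map of $f$. By (5), so does every map $A\to K$, and such a map therefore extends along $f$. Thus $HK$ is injective.

Given $X$, choose $X\to Y$ with $Y\in\mathcal V[1]$ and fibre in $\mathcal U[1]$. By Theorem C(1), choose $Y\to K$ with $K\in\mathcal V^\perp$ and fibre in $\mathcal V$. Then $K\in\mathcal V[1]*\mathcal V[1]=\mathcal V[1]$, so $K\in\mathcal K$. Both maps become monomorphisms under $H$, so $HX$ embeds in $HK$. Since idempotents split in $\mathcal K$, Step 1 follows.

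**Step 2.** *$\mathcal K$ is equivalent to the category of injectives of a locally finitely presented Grothendieck category.*

As in the t-structure case [SS2], we localize a module category. Let $\mathcal U_0$ be the extension closure of $\mathcal S\cup\{0\}$. It is essentially small and consists of compact objects, and $\mathcal U_0^\perp=\mathcal V$. Let $\operatorname{Mod}\mathcal U_0$ be the category of additive functors $\mathcal U_0^{op}\to\mathrm{Ab}$, and put $\mathbf rX=\operatorname{Hom}(-,X)|_{\mathcal U_0}$.

Call $B\to C$ a *deflation* if it lies in a triangle $A\to B\to C\to A[1]$ with $A,B,C\in\mathcal U_0$. Deflations are closed under composition and under homotopy pullback along maps in $\mathcal U_0$. So the subfunctors of the $\mathbf rC$ that contain a deflation form a Gabriel topology. An element of a module is torsion exactly when some deflation kills it.

By Gabriel localization [G], the sheaves form a Grothendieck category $\mathcal G$ whose injectives are the torsion-free injective modules. Moreover, injective envelopes of torsion-free modules are torsion-free.

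The image of $\mathbf rB\to\mathbf rC$ is the cokernel of $\mathbf rA\to\mathbf rB$. Hence a module $F$ is a sheaf exactly when
$$0\to F(C)\to F(B)\to F(A)$$
is exact for all triangles as above. Thus sheaves are closed under filtered colimits of modules. The sheafified representables are therefore finitely presented generators of $\mathcal G$.

For an injective module $E$, let $K_E$ represent $\operatorname{Hom}(\mathbf r(-),E)$. By Yoneda's lemma $\mathbf rK_E\cong E$, and $E\mapsto K_E$ is fully faithful. Clearly $K_E\in\mathcal V^\perp$. For $A\in\mathcal U_0$ the module $\mathbf r(A[1])$ is torsion, because the fibre map of any $C\to A[1]$ with $C\in\mathcal U_0$ is a deflation. So if $E$ is torsion-free, then $K_E\in\mathcal V[1]$, and hence $K_E\in\mathcal K$.

Conversely, let $K\in\mathcal K$. The module $\mathbf rK$ is torsion-free, because a map $C\to K$ killed by a deflation factors through some $A[1]$ with $A\in\mathcal U_0$.

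We claim that every $\mathcal U_0$-null map $f_0:F_0\to K$ is zero. Choose a triangle $Z\to F_0\to F_1\to Z[1]$ in which $Z$ is a coproduct of objects of $\mathcal U_0$ and $F_0\to F_1$ is $\mathcal U_0$-null. Then $f_0$ extends to $f_1:F_1\to K$.

Let $x:C\to F_1$ with $C\in\mathcal U_0$. By compactness, the composite $C\to Z[1]$ factors through some $A[1]$ with $A\in\mathcal U_0$. So there is a deflation $p:B\to C$ such that $xp$ lifts to $F_0$. Then $f_1xp=0$, and torsion-freeness gives $f_1x=0$. Thus $f_1$ is again $\mathcal U_0$-null.

Iterating, we find that $f_0$ factors through the homotopy colimit of a sequence of $\mathcal U_0$-null maps. By compactness this homotopy colimit lies in $\mathcal V$. Hence $f_0=0$, as claimed.

Now let $E$ be the injective envelope of $\mathbf rK$. The corresponding map $K\to K_E$ has a $\mathcal U_0$-null fibre map, which is therefore zero. So $K$ is a summand of $K_E$. Hence $K\cong K_{E'}$ for a summand $E'$ of the torsion-free injective module $E$. This proves Step 2.

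An abelian category with enough injectives is determined up to equivalence by its category of injectives (see [SS2, §2.1] for the dual statement). Steps 1 and 2 therefore give $\mathcal H\simeq\mathcal G$. ∎

## 6. An example showing sharpness

For weight structures, Bondarko shows that the left class is the *big hull* of $\mathcal P$. This consists of the summands of objects $\operatorname{hocolim}Y_n$, where $Y_0=0$ and each cone of $Y_n\to Y_{n+1}$ is a coproduct of objects of $\mathcal P$.

**Proposition 4.** *Fix a prime $p$. In $D(\mathbb Z)$ put*
$$\mathcal P_0=\{\mathbb Z[1],\ \mathbb Z/p,\ \mathbb Q,\ \mathbb Q/\mathbb Z\},\qquad\mathcal P=\bigcup_{n\ge0}\mathcal P_0[n].$$
*Then $\mathcal P$ is perfect, so it generates a smashing t-structure. The aisle is strictly larger than the big hull of $\mathcal P$, and the t-structure has no right adjacent.*

*Proof.* *Perfectness.* It suffices to show that each map $P\to\coprod N_i$ with $P\in\mathcal P_0$ factors through a coproduct of maps $P_i\to N_i$, where each $P_i$ is a summand of a coproduct of objects of $\mathcal P_0$. For the compact object $\mathbb Z[1]$ this is clear.

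For the other three objects, recall that complexes of abelian groups split in $D(\mathbb Z)$ as sums of their shifted cohomology groups. So the map is the sum of a homomorphism $P\to\bigoplus H^0N_i$ and a class in $\operatorname{Ext}^1(P,\bigoplus H^{-1}N_i)$.

The homomorphism factors through the sum of the images of $P$ in the groups $H^0N_i$. Each image is divisible or isomorphic to $\mathbb Z/p$, so it has the required form. The extension class lifts along a sum of surjections from free groups onto the $H^{-1}N_i$, because $\operatorname{Ext}^1(P,-)$ is right exact. Thus $\mathcal P$ is perfect.

*The big hull.* The group $T=\bigoplus_n\mathbb Z/p^n$ is reduced, torsion and unbounded, so $\operatorname{Ext}^1(\mathbb Q,T)\ne0$ by the Baer–Fomin theorem. Choose a nonsplit extension
$$0\to T\to M\to\mathbb Q\to0.$$
Then $M\in\langle\mathcal P\rangle$. Also $M$ is reduced, since a nonzero divisible subgroup would be torsion-free and would split the extension.

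Let $(Y_n)$ be a sequence as in the definition of the big hull. The cokernel of $H^0Y_n\to H^0Y_{n+1}$ is a sum of copies of $\mathbb Z/p$, $\mathbb Q$ and $\mathbb Q/\mathbb Z$. Any map from this cokernel to the reduced group $M/\ker(p^n)\cong p^nM$ is killed by $p$. By induction, every homomorphism $H^0Y_n\to M$ is killed by $p^n$. So every homomorphism $H^0(\operatorname{hocolim}Y_n)\to M$ has torsion image, and $M$ is not in the big hull.

*No right adjacent.* Let $\mathcal V=\mathcal P^\perp$ and let $q\ne p$ be a prime. Then $\mathbb Z/q\in\mathcal V$. By Lemma 2(3), the group $\mathbb Z/q^\infty=\operatorname{hocolim}\mathbb Z/q^n$ lies in ${}^\perp(\mathcal V^\perp)$. It does not lie in $\mathcal V$, because it is a nonzero quotient of $\mathbb Q$. So $(\mathcal V,\mathcal V^\perp)$ is not a torsion pair. ∎
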